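# A short proof of the asymptotic stability of kinks with internal modes under odd perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna and Maeda proved that a kink with any number of internal modes is asymptotically stable under odd perturbations in the energy space. They assume a non-resonance condition, a Fermi golden rule, and repulsivity of a Darboux-transformed potential. We prove their theorem from one virial estimate and one inequality for an ordinary differential operator. The inequality follows from the Arzelà–Ascoli theorem and controls the radiation and all the internal modes at once. The proof also weakens repulsivity to the absence of an odd threshold resonance.

## 1. Introduction

### 1.1 Setting

Let $W\in C^\infty(\mathbb R)$ be even. Suppose that for some $\zeta>0$ we have $W(\zeta)=W'(\zeta)=0$, $\omega^2:=W''(\zeta)>0$, and $W>0$ on $(-\zeta,\zeta)$. We write the equation $u_{tt}-u_{xx}+W'(u)=0$ as
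$$\dot{\mathbf u}=\mathbf F(\mathbf u),\qquad \mathbf F(u_1,u_2)=(u_2,\;u_1''-W'(u_1)).\tag{1}$$
The kink is the odd solution of $H''=W'(H)$ with $H'>0$ and $H(\pm\infty)=\pm\zeta$. Put
$$\mathbf H=(H,0),\qquad \mathcal H=H^1_{\rm odd}\times L^2_{\rm odd},\qquad L=-\partial_x^2+W''(H)=-\partial_x^2+\omega^2+V .$$
The functions $H'$, $V$ and all their derivatives are $O(e^{-\omega|x|})$; see [KMMV, Lemma 1.1].

The ground state of $L$ is the even function $H'$, with eigenvalue $0$. On odd functions the spectrum of $L$ therefore consists of $[\omega^2,\infty)$ and simple eigenvalues $\lambda_j^2$, where $0<\lambda_1<\dots<\lambda_N<\omega$. As in [CM] we take $N\ge1$. Fix real eigenfunctions $Y_j$ and put $\mathbf Y_j=(Y_j,-i\lambda_jY_j)$.

If $Lg=Eg$ with $E>\omega^2$ and $g\neq0$, Gronwall's lemma shows that $|g'|^2+(E-\omega^2)|g|^2$ stays between two positive constants. Thus $g$ and $g'$ are bounded, and $E$ is not an eigenvalue.

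**Indices.** For $m=(\alpha,\beta)\in\mathbb N_0^N\times\mathbb N_0^N$ and $z\in\mathbb C^N$, put
$$z^m=z^\alpha\bar z^\beta,\qquad \bar m=(\beta,\alpha),\qquad |m|=|\alpha|+|\beta|,\qquad \mu_m=\sum_j\lambda_j(\alpha_j-\beta_j).$$
Write $m'\prec m$ if $\alpha'+\beta'\le\alpha+\beta$ componentwise and $|m'|<|m|$. The indices fall into three classes:

- $\mathsf R$ is the set of $\prec$-minimal elements of $\{m:|\mu_m|>\omega\}$, called $\mathbf R_{\min}$ in [CM].
- $\mathsf I$ is the set of $m$ such that $m'\prec m$ for some $m'\in\mathsf R$.
- $\mathsf{NR}$ is the set of all other indices.

**Profiles.** Let $\mathcal Y$ be the space of smooth odd functions $f$ for which there is $s>0$ with $f^{(k)}=O(e^{-s|x|})$ for all $k\geq 0$. A *refined profile* is a pair of polynomials in $(z,\bar z)$,
$$\Phi(z)=\mathbf H+\sum_{0\ne m\in\mathsf{NR}}z^m\Phi_m,\qquad X_j(z)=\sum_{m\in\mathsf{NR},\ \mu_m=\lambda_j}\nu_mz^m\quad(1\le j\le N),$$
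with the following properties:

- $\nu_m\in\mathbb C$, $\Phi_m\in\mathcal Y^2$ and $\Phi_{\bar m}=\overline{\Phi_m}$.
- The linear parts of $\Phi$ and $X_j$ are $2\operatorname{Re}\sum_j z_j\mathbf Y_j$ and $-i\lambda_jz_j$.
- For every $m\in\mathsf{NR}$, the Taylor coefficient of $z^m$ vanishes in the error
$$\mathbf E(z)=\mathbf F(\Phi(z))-D\Phi(z)X(z),$$
where $D$ is the real differential.

Lemma 1 below constructs such a pair. Let $p(z)$ be the first component of $\Phi(z)$. For $m\in\mathsf R$, let $G_m\in\mathcal Y$ be the Taylor coefficient of $z^m$ in $W'(p(z))$.

### 1.2 The theorem

The hypotheses of Cuccagna and Maeda are the following; §2.3 compares the formulations.

**(G)** Let $M$ be the largest integer with $(M-1)\lambda_1<\omega$. If $|m|\le M$, then $|\mu_m|\ne\omega$. If $|m|\le 2M$ and $\mu_m=0$, then $\alpha=\beta$.

**(F)** *Fermi golden rule.* For each $m\in\mathsf R$ we have $\int G_mg_m\ne0$, where $g_m$ is a nonzero odd solution of $Lg_m=\mu_m^2g_m$.

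**(Rep)** Let $-\partial_x^2+V_D$ be obtained by removing all the eigenvalues of $L$ with Darboux transformations. Then $V_D$ is nonconstant and $xV_D'\le0$.

We use (Rep) only through the following consequence, proved in Lemma 2.

**(T)** The equation $Lf=\omega^2f$ has no nonzero bounded odd solution.

**Theorem.** *Assume (G), and let $(\Phi,X)$ be any refined profile. Assume (F), and either (Rep) or (T). For every $a>0$ there are $C,\delta_1>0$ with the following property. If $\mathbf u(0)\in\mathbf H+\mathcal H$ and $\delta:=\|\mathbf u(0)-\mathbf H\|_{\mathcal H}<\delta_1$, then the solution of (1) is global, and*
$$\mathbf u(t)=\Phi(z(t))+\boldsymbol\eta(t),\qquad z\in C^1(\mathbb R,\mathbb C^N),\quad\boldsymbol\eta\in C(\mathbb R,\mathcal H),$$
*where, with $\langle x\rangle=(1+x^2)^{1/2}$,*
$$\int_{\mathbb R}\Big(\|e^{-a\langle x\rangle}\boldsymbol\eta\|_{\mathcal H}^2+\sum_{m\in\mathsf R}|z^m|^2\Big)dt\le C\delta^2,\tag{2}$$
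$$\lim_{t\to\pm\infty}\Big(|z(t)|+\|e^{-a\langle x\rangle}\boldsymbol\eta(t)\|_{\mathcal H}\Big)=0.\tag{3}$$

The main theorem of [CM] assumes (G), (F) and (Rep). It asserts this decomposition, the limit $z(t)\to0$, and the bound $\int\|e^{-a\langle x\rangle}\boldsymbol\eta\|^2_{\mathcal H}\,dt\le\epsilon$ for $\delta<\delta_0(\epsilon,a)$. It follows by taking $\delta_0=\min(\delta_1,\sqrt{\epsilon/C})$.

### 1.3 Previous work

Kowalczyk, Martel and Muñoz proved asymptotic stability of the $\phi^4$ kink under odd perturbations [KMM1]. In [KMM2] they introduced a method with two virial estimates, the second for a regularized Darboux transform of the solution. Kinks without internal modes are treated in [KMMV]. Kowalczyk and Martel [KM] treated one odd internal mode with $2\lambda_1>\omega$, using two virial estimates and a separate functional for the golden rule.

Cuccagna and Maeda [CM] allowed any number of modes. Besides two virial estimates, their proof uses a limiting absorption principle, weighted decay estimates and Kato smoothing.

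The simplest treatment of many modes that I know is that of Cuccagna, Maeda and Scrobogna [CMS], written for small solutions of a Klein–Gordon equation with a potential. It replaces the smoothing estimates by the functional of [KM], and keeps the Darboux transform and both virial estimates. The "virial–Kato method" (see [CDM] and its references) instead replaces the second virial estimate by smoothing estimates.

Recently Chen, Li and Yang [CLY] treated moving kinks with one internal mode, again with Darboux transforms, two virial estimates and a separate golden rule estimate. They report a preprint of Kowalczyk and Martel on moving kinks with several modes, which I have not seen. Moving kinks are not considered here.

### 1.4 What is new

We regard the monomials $Z_m=z^m$, $m\in\mathsf R$, as independent unknowns. Up to small errors, $(\boldsymbol\eta,Z)$ then solves an autonomous *linear* system. Conditions (F) and (T) imply that this system has no nonzero time-harmonic solution with square-integrable space derivative (Lemma 4). Compactness turns this into an inequality that is uniform in the frequency (Lemma 5). By Plancherel's theorem, that inequality closes the first virial estimate.

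As a result, the proof needs none of the following:

- a transformed equation, with its regularization, commutator estimates and second virial estimate;
- a limiting absorption principle, or smoothing or dispersive estimates;
- a functional for the golden rule, or any computation of the sign of the damping;
- symplectic modulation, or a bootstrap on space-time norms.

The statement also improves, since (T) is strictly weaker than (Rep). For example, the $\phi^4$ kink has constant $V_D$ and only an even threshold resonance. It satisfies (T) but lies outside the scope of [CM]. The price of using compactness is that $\delta_1$ is not explicit.

Several ingredients are borrowed, and all are proved below. The refined profile is due to Cuccagna and Maeda. Lemma 3 is the first virial estimate of [KMM2, KM], written on the half-line. Testing against $g_m$ follows [KMM1, KM]. Closing a virial estimate by a linear estimate is the idea of the virial–Kato method. Passing from a fixed-frequency inequality to a space-time one, by a cutoff and Plancherel's theorem, is the "Hautus test" argument of control theory [BZ, Mi].

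## 2. The profile and the hypotheses

### 2.1 The profile

Condition (G) has three elementary consequences.

**(a)** Since $M\lambda_1>\omega$, every $(\gamma,0)$ with $|\gamma|=M$ has frequency greater than $\omega$. Hence $|m|>M$ implies $m\in\mathsf I$. So $|m|\le M$ on $\mathsf R\cup\mathsf{NR}$, and $|\mu_m|<\omega$ on $\mathsf{NR}$.

**(b)** By minimality, each $m\in\mathsf R$ has the form $(\alpha,0)$ or $(0,\alpha)$, and $|\alpha|\geq 2$ because $\lambda_N<\omega$. Applying (G) to pairs $(\alpha,\alpha')$ shows that *the frequencies $\mu_m$, $m\in\mathsf R$, are distinct*. If $k$ is the least integer with $k\lambda_j>\omega$, then $(ke_j,0)\in\mathsf R$.

**(c)** If $m\in\mathsf{NR}$ and $\mu_m=\lambda_j$, then (G) applied to $(\alpha,\beta+e_j)$ gives $z^m=z_j|z^\beta|^2$. In particular,
$$X_j(z)=-i\lambda_jz_j+O(|z|^2|z_j|).\tag{4}$$

**Lemma 1.** *Under (G), a refined profile exists. For any refined profile and any $m\in\mathsf R$, the coefficient of $z^m$ in $\mathbf E$ is $(0,-G_m)$.*

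*Proof.* Suppose that $|\mu|<\omega$, $f\in H^2_{\rm odd}$ and $(L-\mu^2)f=k\in\mathcal Y$. With $s=\sqrt{\omega^2-\mu^2}$ we have $f=(2s)^{-1}e^{-s|\cdot|}*(k-Vf)$. So $f$ and $f'$ decay exponentially, and the equation gives $f\in\mathcal Y$. In particular $Y_j\in\mathcal Y$.

The coefficients of $\mathbf E$ of degree at most one vanish by the choice of the linear parts. We proceed by induction on the degree. Let $m\in\mathsf{NR}$, $|m|\ge2$ and $\mu_m\ge0$, and write $\Phi_m=(f_1,f_2)$. The coefficient of $z^m$ in $\mathbf E$ vanishes exactly when
$$(f_2+i\mu_mf_1,\;-Lf_1+i\mu_mf_2)=(k_1,k_2)+\nu_m\mathbf Y_j .$$
Here $k_1,k_2\in\mathcal Y$ depend only on coefficients of lower degree, and the last term is present only if $\mu_m=\lambda_j$. Eliminating $f_2$ gives
$$(L-\mu_m^2)f_1=i\mu_mk_1-k_2+2i\lambda_j\nu_mY_j .$$
If $\mu_m$ is none of the $\lambda_j$, then $L-\mu_m^2$ is invertible on odd functions. If $\mu_m=\lambda_j$, choose $\nu_m$ so that the right side is orthogonal to $Y_j$. In both cases we obtain a solution $\Phi_m\in\mathcal Y^2$.

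Set $\Phi_{\bar m}=\overline{\Phi_m}$. This is consistent when $\mu_m=0$, since then $m=\bar m$ and $k_1,k_2$ are real. As $\mathbf E$ is real, its coefficient at $\bar m$ vanishes too. This completes the induction.

Now let $m\in\mathsf R$. By (c), every monomial of $D\Phi\,X$ either has its index in $\mathsf{NR}$ or contains a factor $|z_j|^2$. By (b), $z^m$ is of neither kind. So only the term $-W'(p)$ contributes to the coefficient of $z^m$ in $\mathbf E$. ∎

### 2.2 Repulsivity

We recall the definition of $V_D$. Start from $L_1=L$ on the whole line. Suppose $L_k=-\partial_x^2+V_k$ has a ground state $\psi_k>0$ with eigenvalue $E_k<\omega^2$. Put $s_k=\psi_k'/\psi_k$ and $V_{k+1}=V_k-2s_k'$. Then
$$s_k'=V_k-E_k-s_k^2,\qquad(\partial_x-s_k)L_k=L_{k+1}(\partial_x-s_k).$$
Each step removes the eigenvalue $E_k$ and yields a smooth potential tending to $\omega^2$ at $\pm\infty$ [DT, §3]. The last potential is $V_D$.

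**Lemma 2.** *(Rep) implies (T).*

*Proof.* Each $s_k$ is bounded, since a solution of the above Riccati equation that takes a sufficiently large absolute value blows up at a finite point.

Let $f\neq0$ be a bounded real solution of $L_kf=\omega^2f$. Then $f''$ is bounded, hence so is $f'$. Thus $f'-s_kf$ is a bounded solution of the same equation for $L_{k+1}$. It is nonzero because $f$ is not a multiple of $\psi_k$.

If (T) fails, we therefore obtain a bounded $f\ne0$ with $f''=Uf$, where $U=V_D-\omega^2$. By (Rep), $U\ge0$, so $(f^2)''=2f'^2+2Uf^2\ge0$. A bounded convex function on $\mathbb R$ is constant. Hence $f$ is a nonzero constant and $U\equiv0$, contradicting (Rep). ∎

### 2.3 Comparison with the formulation in [CM]

This subsection only matches the two statements and is not used in the proof.

The profile of [CM] is a refined profile in our sense. Their golden rule concerns the coefficients $\mathcal R_m$, $m\in\mathsf R$, of $\Pi(z)\mathbf E(z)$, where $\Pi(z)$ is the symplectic projection along the range of $D\Phi(z)$. The coefficients of $\mathbf E$ at proper divisors of $z^m$ vanish. Hence $\mathcal R_m=\Pi(0)(0,-G_m)$, which is $(0,-G_m)$ modulo eigenfunctions.

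They require that the distorted Fourier transform of this coefficient be nonzero at one of the two wave numbers of frequency $\mu_m$. The two distorted plane waves span the solutions of $Lg=\mu_m^2g$. Since $G_m$ is odd, this requirement is (F).

The arXiv text of [CM] has three slips in its hypotheses, which we read as follows.

- The first condition of (G) is printed as $\mu_m^2\neq\omega$ instead of $\mu_m^2\ne\omega^2$.
- The wave number $(\mu_m^2-\omega^2)^{1/2}$ is printed with a fourth root. The quantity that enters their proof is the resolvent of the linearization at frequency $\mu_m$.
- $V_D$ is said to be "not identically zero", meaning nonconstant. Their last section explicitly excludes constant potentials.

The sequel [CMS] states all three hypotheses in the form used here.

## 3. Decomposition of the solution

From now on we identify odd functions with their restrictions to $(0,\infty)$. Space integrals and the $L^2$ norm $\|\cdot\|$ are taken over $(0,\infty)$.

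Fix $0<\kappa\le\min(a,1)$ so small that $H'$, the $\Phi_m$ and all their derivatives are $O(\rho^3)$, where
$$\rho(x)=e^{-\kappa x}.$$
Put $[f]=\sup_{x>0}\rho^{-3}(|f|+|f'|)$. Until the last section, the constants in $\lesssim$, $O(\cdot)$ and $C$ depend only on $W$, the profile and $\kappa$. In particular, **they do not depend on $\delta$, or on the parameters $b$ and $T$ introduced below.**

Let $Z=(Z_m)_{m\in\mathsf R}$, where $Z_m=z^m$. For $|z|\le1$ and $m\in\mathsf I$ we have $|z^m|\le|z||Z|$. By (a), also $|z|^{M+1}\lesssim|z||Z|$. Taylor's formula and Lemma 1 therefore give
$$\Big[\mathbf E(z)+\sum_{m\in\mathsf R}Z_m(0,G_m)\Big]\lesssim|z||Z|.\tag{5}$$

**Global existence.** The map $v\mapsto W'(H+v)-W'(H)$ is Lipschitz on bounded subsets of $H^1$. By the standard contraction argument, (1) is locally well posed in $\mathbf H+\mathcal H$, preserves $H^2\times H^1$ regularity, and conserves energy.

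The energy of $\mathbf H+(v_1,v_2)$ exceeds that of $\mathbf H$ by
$$\tfrac12\|v_2\|^2+\tfrac12\langle Lv_1,v_1\rangle+O(\|v_1\|_{H^1}^3).$$
The quadratic part is coercive on $\mathcal H$, since $L\ge\lambda_1^2$ on odd functions. So for small $\delta$ the solution is global, and $\sup_t\|\mathbf u-\mathbf H\|_{\mathcal H}\lesssim\delta$.

We assume for now that $\mathbf u(0)-\mathbf H\in H^2\times H^1$. This justifies the integrations by parts below, and is removed in §6.

**Coordinates.** Let $Q$ be the orthogonal projection onto the span of the $Y_j$, and let $P=1-Q$. Both act componentwise on pairs. The differential at $0$ of $z\mapsto Q(\Phi(z)-\mathbf H)$ is an isomorphism between real spaces of dimension $2N$. By the inverse function theorem there is $z\in C^1(\mathbb R,\mathbb C^N)$ such that
$$\mathbf u=\Phi(z)+\boldsymbol\eta,\qquad Q\boldsymbol\eta=0,\qquad|z|+\|\boldsymbol\eta\|_{\mathcal H}\lesssim\delta.\tag{6}$$
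Write $\boldsymbol\eta=(\eta,\xi)$, so that $\|\eta\|_\infty\lesssim\delta$. Define
$$\ell^2=\|\rho\eta\|^2+|Z|^2,\qquad d=\dot z-X(z),\qquad h=W'(p+\eta)-W'(p).$$
Equation (1) becomes
$$\dot\eta=\xi+S_1,\qquad\dot\xi=\eta''-h+S_2,\qquad \mathbf S=(S_1,S_2)=\mathbf E(z)-D\Phi(z)d.\tag{7}$$
Here $\eta''-h=-L\eta-q$, where $q=h-W''(H)\eta$ satisfies $|q|\lesssim\delta|\eta|$.

Applying $Q$ to (7) gives $QD\Phi(z)d=Q\mathbf E(z)-Q(0,q)$. Since $QD\Phi(z)$ has a uniformly bounded inverse, (5) yields
$$|d|\lesssim\ell,\qquad[\mathbf S]\lesssim\ell.\tag{8}$$

**The linear system.** Applying $P$ to (7) and differentiating $Z_m$, we obtain
$$\dot\eta-\xi=r_\eta,\qquad\dot\xi+L\eta+\sum_{m\in\mathsf R}Z_mPG_m=r_\xi,\qquad\dot Z_m+i\mu_mZ_m=r_m,\tag{9}$$
with
$$\|\rho r_\eta\|+\|\rho r_\xi\|+\sum_{m\in\mathsf R}|r_m|\lesssim\delta\ell.\tag{10}$$
To check (10), note that $PD\Phi(0)=0$, so
$$(r_\eta,r_\xi)=P\Big(\mathbf E(z)+\sum_{m\in\mathsf R} Z_m(0,G_m)-\big(D\Phi(z)-D\Phi(0)\big)d-(0,q)\Big).$$
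This is bounded using (5), (8) and $\|\rho Pf\|\lesssim\|\rho f\|$; the last bound holds because $Y_j/\rho\in L^2$. Finally, (4) and $|m|\ge2$ give $|r_m|\lesssim|z|^2|Z_m|+|z||d|\lesssim\delta\ell$.

## 4. The virial estimate

For $0<b\le\kappa/2$ and $T\ge2$, put $w=e^{-bx}\eta$ and
$$A_T=\int_{-T}^T\ell^2\,dt,\qquad B_T=\int_{-T}^T\big(\|w'\|^2+\|\rho\xi\|^2\big)\,dt .$$
Both are finite by (6). Since $\eta'=e^{bx}w'+b\eta$, we have
$$\|\rho\eta'\|\le\|w'\|+\ell.\tag{11}$$

**Lemma 3.** *There are $c_0,C_0>0$, independent of $b$ and $T$, such that $\delta\le c_0b^2$ implies*
$$B_T\le C_0\big(A_T+\delta^2/b\big).\tag{12}$$

*Proof.* Let $\varphi(x)=\int_0^xe^{-2by}dy$, so that $0\le\varphi\le\min(x,1/b)$. The operator $\Lambda=\varphi\partial_x+\frac12\varphi'$ is antisymmetric, because $\varphi(0)=0$. For $I=\int\xi\,\Lambda\eta$, equation (7) gives
$$\dot I=\int\eta''\Lambda\eta-\int h\,\Lambda\eta+\int(\xi\,\Lambda S_1-\eta\,\Lambda S_2).$$
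By (8), $|\Lambda S_i|\lesssim(1+x)\rho^3\ell$. So the last integral is $O(\ell\|\rho\xi\|+\ell^2)$.

For the first integral, integration by parts with $\varphi(0)=\eta(0)=0$ gives
$$\int\eta''\Lambda\eta=-\int\varphi'\eta'^2+\frac14\int\varphi'''\eta^2=-\int e^{-2bx}(\eta'^2-b^2\eta^2)=-\|w'\|^2 .$$

For the second, let $\Psi=W(p+\eta)-W(p)-W'(p)\eta$. Then $\partial_x\Psi=h\eta'+p'(h-W''(p)\eta)$, so
$$\int h\,\Lambda\eta=\int\varphi'\big(\tfrac12h\eta-\Psi\big)-\int\varphi\,p'\,\big(h-W''(p)\eta\big).$$
By Taylor's formula, $\frac12h\eta-\Psi=O(|\eta|^3)$ and $h-W''(p)\eta=O(\eta^2)$. Also $|\varphi p'|\lesssim x\rho^3\lesssim\rho^2$. Hence
$$\Big|\int h\,\Lambda\eta\Big|\lesssim J+\ell^2,\qquad J:=\int e^{-2bx}|\eta|^3.$$
One more integration by parts, as in [KMM2], gives
$$J=\int e^{bx}|w|^3=-\frac3b\int e^{bx}|w|ww'\le\frac3b\,\|\eta\|_\infty^{1/2}J^{1/2}\|w'\|.$$
Thus $J\lesssim\delta b^{-2}\|w'\|^2$. If $c_0$ is small, we conclude that
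$$\dot I\le-\tfrac12\|w'\|^2+C\ell\|\rho\xi\|+C\ell^2 .$$

Next let $K=\int\rho^2\eta\xi$. By (7), (8), (11) and $|h|\lesssim|\eta|$,
$$\begin{aligned}\dot K&=\|\rho\xi\|^2-\int(\rho^2\eta)'\eta'+\int\rho^2\big(\xi S_1+\eta S_2-\eta h\big)\\&\ge\tfrac12\|\rho\xi\|^2-C_1\big(\|w'\|^2+\ell^2\big).\end{aligned}$$
With $\gamma=1/(4C_1)$, Young's inequality gives
$$\frac d{dt}(I-\gamma K)\le-\frac14\|w'\|^2-\frac\gamma4\|\rho\xi\|^2+C\ell^2 .$$
Integrate over $[-T,T]$ and use $|I|+|K|\lesssim\delta^2/b$. ∎

## 5. An inequality at fixed frequency

It remains to bound $A_T$ by a *small* multiple of $B_T$. We first study time-harmonic solutions of (9) with zero right side. For $\tau\in\mathbb R$, a complex-valued function $f$ on $(0,\infty)$, and $c\in\mathbb C^{\mathsf R}$, put
$$\mathcal L_\tau(f,c)=(L-\tau^2)f+\sum_{m\in\mathsf R}c_mPG_m .$$
We use repeatedly that $|f(x)|\le\sqrt x\,\|f'\|$ when $f(0)=0$. The next lemma is the only place where (F) and (T) enter.

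**Lemma 4.** *Suppose that $f'\in L^2$, $f(0)=0$, and $\int fY_j=0$ for all $j$. Suppose also that*
$$\mathcal L_\tau(f,c)=0,\qquad(\tau-\mu_m)c_m=0\quad\text{for all }m\in\mathsf R .$$
*Then $f=0$ and $c=0$.*

*Proof.* First let $\tau^2=\omega^2$. Then $c=0$, since $|\mu_m|>\omega$. So $f''=Vf$ decays exponentially, and $f'$ converges exponentially fast to a limit. The limit is $0$ because $f'\in L^2$. Hence $f$ is bounded, and its odd extension vanishes by (T).

Now let $\tau^2\ne\omega^2$. We have
$$f''+(\tau^2-\omega^2)f=Vf+\sum_{m\in\mathsf R} c_mPG_m\in H^1 .$$
Differentiating gives $f'''\in L^2$, so $f''\in L^2$ by interpolation with $f'\in L^2$. The equation then gives $f\in L^2$. Thus $f\in H^2$, and $f,f'\to0$ at infinity.

Suppose that some $c_m\ne0$. Then $\tau=\mu_m$, and the other components of $c$ vanish because the frequencies are distinct. Multiply the equation by $g_m$ and integrate by parts. There are no boundary terms, since $f(0)=g_m(0)=0$ and $g_m,g_m'$ are bounded. We obtain $c_m\int g_mPG_m=0$.

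The same integration by parts gives $\int g_mY_j=0$, because $\mu_m^2\ne\lambda_j^2$. Therefore $c_m\int g_mG_m=0$, contradicting (F).

So $c=0$ and $Lf=\tau^2f$, with $f\in H^2\cap H^1_0$ and $\tau^2\ne\omega^2$. Hence $f$ is a multiple of some $Y_j$, and $f=0$ by orthogonality. ∎

**Lemma 5.** *For every $\sigma>0$ there is $b\in(0,\kappa/2]$ such that*
$$\|\rho f\|^2+|c|^2\le\sigma\|(e^{-bx}f)'\|^2+\frac1b\bigg(\frac{\|\rho\,\mathcal L_\tau(f,c)\|^2}{1+\tau^2}+\sum_{m\in\mathsf R}|(\tau-\mu_m)c_m|^2\bigg)\tag{13}$$
*for all $\tau\in\mathbb R$, all $c\in\mathbb C^{\mathsf R}$, and all $f\in H^2\cap H^1_0$ with $Qf=0$.*

*Proof.* Otherwise there are $b_n\to0$ and $(\tau_n,f_n,c^n)$ violating (13). Normalize them so that $\|\rho f_n\|^2+|c^n|^2=1$, and put $w_n=e^{-b_nx}f_n$. Then
$$\|w_n'\|^2\le\frac1\sigma,\qquad\|\rho\,\mathcal L_{\tau_n}(f_n,c^n)\|^2\le b_n(1+\tau_n^2),\qquad|(\tau_n-\mu_m)c^n_m|^2\le b_n.\tag{14}$$

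We have $w_n(0)=0$. By the Arzelà–Ascoli theorem and weak compactness, along a subsequence $c^n\to c$ and $w_n\to f$ locally uniformly on $[0,\infty)$, where $f(0)=0$ and $f'\in L^2$.

Since $b_n\to0$, also $f_n\to f$ locally uniformly, and so $Lf_n\to Lf$ in distributions. Moreover $|f_n(x)|\le\sqrt{x/\sigma}\,e^{\kappa x/2}$. Dominated convergence gives
$$\|\rho f\|^2+|c|^2=1,\qquad\int fY_j=0\quad\text{for all }j.\tag{15}$$

After passing to a further subsequence, there are two cases.

- If $\tau_n\to\tau\in\mathbb R$, then (14) gives $\mathcal L_\tau(f,c)=0$ and $(\tau-\mu_m)c_m=0$ for all $m$. Lemma 4 gives $f=0$ and $c=0$.
- If $|\tau_n|\to\infty$, the third bound in (14) gives $c=0$. The sequence $\tau_n^{-2}\mathcal L_{\tau_n}(f_n,c^n)$ tends to $-f$ in distributions, and it tends to $0$ by the second bound. So $f=0$.

Both cases contradict (15). ∎

## 6. Proof of the theorem

By Lemma 2 we may assume (T). Take $\sigma=1/(4C_0)$, with $C_0$ from Lemma 3, and let $b$ be given by Lemma 5. This order of choices is possible because $C_0$ does not depend on $b$. Assume $\delta\le c_0b^2$.

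**Step 1: Fourier transform in time.** Let $\theta$ be a smooth function supported in $[-T,T]$ and equal to $1$ on $[-T+1,T-1]$, with $0\le\theta\le1$ and $|\dot\theta|\le2$. Then $(\theta\eta,\theta\xi,\theta Z)$ solves (9) with right sides
$$R_\eta=\theta r_\eta+\dot\theta\eta,\qquad R_\xi=\theta r_\xi+\dot\theta\xi,\qquad R_m=\theta r_m+\dot\theta Z_m .$$
The support of $\dot\theta$ has measure at most $2$. So (6) and (10) give
$$\int_{\mathbb R}\Big(\|\rho R_\eta\|^2+\|\rho R_\xi\|^2+\sum_{m\in\mathsf R}|R_m|^2\Big)dt\lesssim\delta^2(1+A_T).\tag{16}$$

Write $\hat v(\tau)=(2\pi)^{-1/2}\int e^{i\tau t}v(t)\,dt$. For each $\tau$ put $f=\widehat{\theta\eta}(\tau)$ and $c=\widehat{\theta Z}(\tau)$. Then $f\in H^2\cap H^1_0$ and $Qf=0$. Transforming the system and eliminating $\widehat{\theta\xi}$ gives
$$\mathcal L_\tau(f,c)=\hat R_\xi-i\tau\hat R_\eta,\qquad(\tau-\mu_m)c_m=i\hat R_m .$$
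By the Cauchy–Schwarz inequality, the large bracket in (13) is therefore at most
$$\|\rho\hat R_\eta\|^2+\|\rho\hat R_\xi\|^2+\sum_{m\in\mathsf R}|\hat R_m|^2.$$
Integrate (13) in $\tau$, and apply Plancherel's theorem and (16). Since $\int_{-T}^T(1-\theta^2)\ell^2dt\lesssim\delta^2$, we obtain
$$A_T\le\sigma B_T+C_2\,b^{-1}\delta^2(1+A_T).\tag{17}$$

**Step 2: absorption.** Take $\delta$ so small that also $C_2\delta^2/b\le1/4$. Inserting (12) into (17) gives
$$A_T\le\tfrac12A_T+C\delta^2/b .$$
The number $b$ is now fixed, and from here on constants may depend on it and on $a$. Using (12) again, we get $A_T+B_T\lesssim\delta^2$ uniformly in $T$.

Define
$$\mathcal E(t)=\int\rho^2(\eta'^2+\eta^2+\xi^2)\,dx+|Z|^2 .$$
We claim that
$$\int_{\mathbb R}\mathcal E\,dt\lesssim\delta^2,\qquad|\mathcal E(t)-\mathcal E(s)|\lesssim\delta^2|t-s|.\tag{18}$$
The first bound follows from (11) and the bound on $A_T+B_T$. For the second, differentiate $\mathcal E$ using (7) and (9). The terms containing $\xi'$ or $\eta''$ combine into
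$$2\int\rho^2(\eta'\xi)'=-2\int(\rho^2)'\eta'\xi.$$
This term and all the others are $O(\delta^2)$ by (6), (8) and (10).

**Step 3: conclusion.** Approximate general data in $\mathbf H+\mathcal H$ by data in $\mathbf H+(H^2_{\rm odd}\times H^1_{\rm odd})$. The solutions converge uniformly on bounded time intervals, and hence so do $z$ and $\boldsymbol\eta$. The constants in (18) do not depend on higher norms of the data. Thus (18) holds for all data with $\delta$ small.

Since $\kappa\le a$, we have $\|e^{-a\langle x\rangle}\boldsymbol\eta\|_{\mathcal H}^2+|Z|^2\lesssim\mathcal E$. This proves (2).

An integrable Lipschitz function tends to zero at infinity, so $\mathcal E(t)\to0$ as $t\to\pm\infty$. By (b), some power of each $z_j$ is a component of $Z$. Hence $z(t)\to0$, and (3) follows. ∎
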